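\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,enumerate}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\an}{\textup{an}}
\newcommand{\isom}{\simeq}
\newcommand{\qf}[1]{\langle #1 \rangle}
\newcommand{\pf}[1]{\langle\!\langle #1 \rangle\!\rangle}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SO}{SO}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Pfister numbers in $I^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n \ge 4$, it is not known whether quadratic forms of a given dimension in $I^n$ are sums of boundedly many Pfister forms.
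We settle the smallest case left open by the structure theory: every $24$-dimensional form in $I^4$ is Witt equivalent to a sum of five scaled $4$-fold Pfister forms.
The same argument produces a generic splitting variety for every sum of four symbols in $H^3(F,\Z/2)$.
We do not settle the general question, but we reduce it to a degree bound for one explicit form over a rational function field.
\end{abstract}

\maketitle

\section{Introduction}\label{S:introduction}

Let $F$ be a field.
(All fields have characteristic not $2$, and all forms are nondegenerate quadratic forms.)
An \defi{$n$-fold Pfister form} over $F$ is a form
\[
	\pf{b_1,\ldots,b_n} = \qf{1,-b_1} \otimes \cdots \otimes \qf{1,-b_n}.
\]
The scalar multiples of these forms additively generate $I^nF$, the $n$th power of the fundamental ideal of the Witt ring $W(F)$.
For a form $q$ whose class is in $I^nF$, the \defi{Pfister number} $\Pf_n(q)$ is the least $r$ such that
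\[
	q = c_1\pi_1 + \cdots + c_r\pi_r \quad \textup{in } W(F)
\]
for some $c_i \in F^\times$ and $n$-fold Pfister forms $\pi_i$.
Let $\Pf_n(d)$ be the supremum of $\Pf_n(q)$ over all fields and all such $q$ of dimension at most $d$.

\begin{question}[cf.~\cite{BRV2010}]
\label{Q:finite}
Is $\Pf_n(d)$ finite?
\end{question}

The answer is yes in the following cases.
\begin{itemize}
\item $n \le 3$. This is elementary for $n \le 2$. For $n=3$ it rests on Merkurjev's theorem that the Clifford algebra detects $I^3$; see \cite{BRV2010}.
\item $d < 2^n + 2^{n-1}$. Here $\Pf_n(d) \le 1$, by the theorem of Arason and Pfister together with the gap theorem, which is due to Hoffmann \cite{Hoffmann1998} for $n=4$ and to Vishik in general; see \cite{Karpenko2004}.
\end{itemize}
The smallest remaining case is $(n,d)=(4,24)$.
A conjecture of Hoffmann predicts that an anisotropic $24$-dimensional form in $I^4$ is a $2$-fold Pfister form times a $6$-dimensional form in $I^2$, which would give $\Pf_4(24)=2$.
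We know of no earlier unconditional bound.
The results of Saltman \cite{Saltman2015} and Krashen \cite{Krashen2016} on symbol length apply in all degrees, but their bounds depend on the field.

For a $2$-fold Pfister form $\rho = \pf{a,b}$, let $F(C_\rho)$ be the function field of the conic defined by $\qf{1,-a,-b}$.
Write $q_{\an}$ for the anisotropic part of $q$.

\begin{theorem}
\label{T:main}
Let $q$ be a form of dimension $d$ with $q \in I^4F$.
\begin{enumerate}[\upshape (a)]
\item \label{I:conic}
If $\dim (q_{F(C_\rho)})_{\an} \le 22$ for some $2$-fold Pfister form $\rho$ over $F$, then $\Pf_4(q) \le \lfloor d/8 \rfloor + 2$.
\item \label{I:24}
If $d \le 24$, then $\Pf_4(q) \le 5$.
\end{enumerate}
In particular, $\Pf_4(24) \le 5$.
\end{theorem}

\begin{remark}
The Pfister forms in Theorem~\ref{T:main} are defined over $F$ itself.
This matters because the usual transfer argument for descending from an extension of odd degree gives a bound depending on that degree.
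\end{remark}

The proof is short, and its ingredients are classical: the gap theorem, the excellence of conics, and a descent lemma of Elman, Lam, and Wadsworth.

Here is an application to Galois cohomology.
Call an $F$-variety $X$ a \defi{generic splitting variety} for a class $\alpha$ if for every field extension $L/F$, one has $\alpha_L=0$ if and only if $X(L) \ne \emptyset$.
For a sum of at most three symbols mod $2$, such a variety can be obtained from the linkage theorem of Elman and Lam \cite{Elman-Lam1972}.

\begin{corollary}
\label{C:four symbols}
Every sum of four symbols in $H^3(F,\Z/2)$ has a generic splitting variety that is smooth, affine, and geometrically integral.
\end{corollary}

We have not been able to answer Question~\ref{Q:finite} in general, or even for $n=4$ and all $d$, and we do not prove Hoffmann's conjecture.
For arbitrary $n$ and $d$, we obtain only a reformulation: Section~\ref{S:criterion} shows that $q \in I^nF$ if and only if $q$ is killed by one explicit Pfister form over a purely transcendental extension, and that Question~\ref{Q:finite} amounts to a degree bound for this relation.

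\section{Descending from a conic}
\label{S:descent}

We use the following known results.

\begin{theorem}
\label{T:known}
Let $F$ be a field.
\begin{enumerate}[\upshape (a)]
\item \label{I:Hauptsatz}
A nonzero anisotropic form in $I^nF$ has dimension at least $2^n$.
If equality holds, it is a scalar multiple of a Pfister form.
\item \label{I:gap}
No anisotropic form in $I^4F$ has dimension $18$, $20$, or $22$.
\item \label{I:kernel}
Let $\tau$ be an anisotropic Pfister form of dimension at least $2$, and let $\nu$ be a subform with $\dim \nu > \frac12 \dim \tau$.
An anisotropic form that becomes hyperbolic over the function field of the quadric $\nu=0$ is isometric to $\tau \otimes \chi$ for some form $\chi$.
\item \label{I:excellence}
Let $K=F(C_\rho)$.
For every form $q$ over $F$, there exists a form $\varphi$ over $F$ such that $(q_K)_{\an} \isom \varphi_K$.
\end{enumerate}
\end{theorem}

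\begin{proof}
For \eqref{I:Hauptsatz} and \eqref{I:kernel}, see \cite[Chapter~X]{Lam2005}.
Part~\eqref{I:gap} is the main theorem of \cite{Hoffmann1998}.
Part~\eqref{I:excellence} is Arason's appendix to \cite{ELW1977}; see also \cite{Rost1990} or \cite[\S29]{EKM2008}.
\end{proof}

The next lemma goes back to \cite{ELW1977}.
We include its proof, since we need to descend the scalar as well.

\begin{lemma}
\label{L:descent}
Let $K=F(C_\rho)$, and let $q$ be a form over $F$.
If $(q_K)_{\an}$ is a scalar multiple of an $n$-fold Pfister form, then $(q_K)_{\an} \isom (c\pi)_K$ for some $c \in F^\times$ and some $n$-fold Pfister form $\pi$ over $F$.
\end{lemma}

\begin{proof}
Choose $\varphi$ as in Theorem~\ref{T:known}\eqref{I:excellence}, and let $c \in F^\times$ be a value of $\varphi$.
Then $\Pi = (c\varphi)_K$ is a scalar multiple of a Pfister form and represents $1$, so it is an anisotropic Pfister form.

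For $j=0,\ldots,n$, we construct a $j$-fold Pfister form $\pi_j$ over $F$ such that $(\pi_j)_K$ is a subform of $\Pi$.
Let $\pi_0 = \qf{1}$.
Given $\pi_j$ with $j<n$, write $\Pi \isom (\pi_j)_K \perp \mu$.
The nonzero form $\mu$ is the anisotropic part of $(c\varphi \perp -\pi_j)_K$.
By Theorem~\ref{T:known}\eqref{I:excellence}, it comes from $F$, so it represents some $b \in F^\times$.
Let $\pi_{j+1} = \pi_j \otimes \qf{1,b}$.

The form $\nu = (\pi_j \perp \qf{b})_K$ is a subform of $\Pi$, so it is anisotropic.
It is also a subform of $(\pi_{j+1})_K$ of more than half the dimension, so $(\pi_{j+1})_K$ is not hyperbolic, and hence is anisotropic.
Over the function field of $\nu=0$, the Pfister form $\Pi$ is isotropic, hence hyperbolic.
By Theorem~\ref{T:known}\eqref{I:kernel}, $\Pi$ contains $e(\pi_{j+1})_K$ for some $e \in K^\times$.
Then $e$ is a value of $\Pi$, so $e\Pi \isom \Pi$.
Thus $\Pi$ contains $(\pi_{j+1})_K$.

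Finally, $(\pi_n)_K \isom \Pi$ since the dimensions agree, so take $\pi=\pi_n$.
\end{proof}

\section{Bounding the Pfister number}
\label{S:bound}

\begin{lemma}
\label{L:multiples}
Let $\rho$ be an anisotropic $2$-fold Pfister form.
Let $\chi$ be a nonzero form such that $\rho \otimes \chi \in I^4F$.
Then $\dim \chi = 2k$ for some $k \ge 1$, and $\Pf_4(\rho \otimes \chi) \le k-1$.
\end{lemma}

\begin{proof}
If $\dim \chi$ were odd, then $\rho \equiv \rho \otimes \chi \equiv 0 \pmod{I^3F}$, contradicting Theorem~\ref{T:known}\eqref{I:Hauptsatz}.
Thus $\dim \chi = 2k$.
Let $\delta$ be the signed discriminant of $\chi$, so $\chi \equiv \pf{\delta} \pmod{I^2F}$.
Then the $8$-dimensional form $\rho \otimes \pf{\delta}$ is in $I^4F$, so it is hyperbolic; that is, $\delta\rho \isom \rho$.
Multiplying one diagonal entry of $\chi$ by $\delta$ therefore does not change $\rho \otimes \chi$, and it lets us assume that $\chi \in I^2F$.

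It now suffices to show that $\Pf_2(\chi) \le k-1$.
If $k=1$, then $\chi$ is hyperbolic.
If $k \ge 2$, write $\chi = \qf{x,y,z} \perp \chi'$.
In $W(F)$,
\[
	\chi = \qf{x,y,z,xyz} + \bigl(\qf{-xyz} \perp \chi'\bigr).
\]
The first summand is $x\pf{-xy,-xz}$, and the second is a form in $I^2F$ of dimension $2k-2$, so induction applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
\hfill
\begin{enumerate}[\upshape (a)]
\item
Let $K=F(C_\rho)$.
By Theorem~\ref{T:known}\eqref{I:Hauptsatz} and~\eqref{I:gap}, $(q_K)_{\an}$ is zero or a scalar multiple of a $4$-fold Pfister form.
In the first case, let $\psi=0$.
In the second, let $\psi = c\pi$ be given by Lemma~\ref{L:descent}.
Then $\eta = (q \perp -\psi)_{\an}$ is a form in $I^4F$ of dimension at most $d+16$, and $\eta_K$ is hyperbolic.

If $\eta=0$, then $\Pf_4(q) \le 1$.
Suppose that $\eta \ne 0$.
Then $K/F$ is not purely transcendental, so $\rho$ is anisotropic.
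Theorem~\ref{T:known}\eqref{I:kernel} gives $\eta \isom \rho \otimes \chi$.
By Lemma~\ref{L:multiples}, $\dim \eta = 8k$ and $\Pf_4(\eta) \le k-1$ for some $k \ge 1$.
Hence
\[
	\Pf_4(q) \le 1 + (k-1) \le \left\lfloor \frac{d+16}{8} \right\rfloor.
\]

\item
If $d<3$, then $q$ is hyperbolic.
Otherwise, $q$ has a $3$-dimensional subform, which is a scalar multiple of $\qf{1,-a,-b}$ for some $a,b \in F^\times$.
Let $\rho=\pf{a,b}$.
Then $q$ is isotropic over $F(C_\rho)$, so its anisotropic part there has dimension at most $d-2 \le 22$.
Apply~\eqref{I:conic}.
\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
Two things prevent this argument from going further.
If $(q_K)_{\an}$ is a sum of several scaled Pfister forms, the individual summands need not come from $F$.
And for $n \ge 5$, the analogue of Lemma~\ref{L:multiples} would require adjusting the Clifford invariant of $\chi$, which cannot be done by rescaling a single entry.
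\end{remark}

\section{Splitting a sum of four symbols}
\label{S:four symbols}

\begin{proof}[Proof of Corollary~\ref{C:four symbols}]
Let $\alpha$ be the sum, and let $\pi_1,\ldots,\pi_4$ be the $3$-fold Pfister forms corresponding to the four symbols.
Write $\pi_i = \qf{1} \perp \pi_i'$, and let
\[
	q = \pi_1' \perp -\pi_2' \perp \pi_3' \perp -\pi_4'.
\]
Then $\dim q = 28$ and $q = \pi_1-\pi_2+\pi_3-\pi_4$ in $W(F)$.
For every field $L$, the Arason invariant $I^3L/I^4L \to H^3(L,\Z/2)$ is an isomorphism, by work of Merkurjev--Suslin and Rost; see \cite[\S16]{EKM2008}.
Thus, for $L \supset F$, we have $\alpha_L=0$ if and only if $q_L \in I^4L$.

Suppose that $\alpha_L=0$.
Let $\rho$ be a $2$-fold Pfister form dividing $\pi_4$.
Over $L(C_\rho)$, the form $\pi_4$ is hyperbolic, so $q$ is Witt equivalent to the $22$-dimensional form $\pi_1' \perp -\pi_2' \perp \pi_3$.
Theorem~\ref{T:main}\eqref{I:conic} gives $\Pf_4(q_L) \le 5$.
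Let $\HH$ be the hyperbolic plane.
Padding with hyperbolic Pfister forms, we conclude that $\alpha_L=0$ if and only if there is an isometry of $80$-dimensional forms
\begin{equation}
\label{E:isometry}
	(q \perp 26\,\HH)_L \;\isom\; c_1\pf{b_{11},\ldots,b_{14}} \perp \cdots \perp c_5\pf{b_{51},\ldots,b_{54}}
\end{equation}
for some $(c,b) \in \G_m^{25}(L)$.

Let $Y \to \G_m^{25}$ be the scheme of matrices giving an isometry~\eqref{E:isometry}.
It is a torsor under the orthogonal group of $q \perp 26\,\HH$.
The Gram determinant of the left side is a square in $F^\times$, and that of the right side is the square of a monomial in $(c,b)$.
Hence there is a unit $u$ on $\G_m^{25}$ such that the matrices have determinant $\pm u$.
Let $X \subset Y$ be the part where the determinant is $u$.
Then $X$ is a torsor under $\SO(q \perp 26\,\HH)$ over $\G_m^{25}$, so it is smooth, affine, and geometrically integral.
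Composing with a reflection exchanges $X$ and $Y-X$, so $X(L) \ne \emptyset$ if and only if $Y(L) \ne \emptyset$.
\end{proof}

\section{Detecting $I^n$ over a rational function field}
\label{S:criterion}

Fix $n \ge 1$ and an even integer $d \ge 2^n$.
Let $m = d/2 - 2^{n-1} + 1$, so $1 \le m \le d/2$.
Let $q = \qf{a_1,\ldots,a_d}$ be a form over $F$.
Let $T$ be an $m \times (d-m)$ matrix of indeterminates.
Let $\Delta_0=1$, and for $1 \le i \le m$, let $\Delta_i \in F[T]$ be the $i$th leading principal minor of
\[
	G(T) = T \diag(a_{m+1},\ldots,a_d) \, T^{t}.
\]
Taking the rows of $T$ to be the first $m$ standard basis vectors shows that $\Delta_i \ne 0$.
Let $x = (x_1,\ldots,x_m)$ be further indeterminates, and define
\[
	\gamma_i = -a_i \Delta_{i-1} \Delta_i, \qquad\qquad \theta = \pf{x_1^2-\gamma_1,\ldots,x_m^2-\gamma_m}.
\]

The following is a variant of Knebusch's criterion in terms of the generic splitting tower \cite{Knebusch1976}.
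Its only deep input is his degree conjecture, proved by Orlov, Vishik, and Voevodsky \cite{OVV2007} (see also \cite[\S40]{EKM2008}): if $q \notin I^nF$, then $0 < \dim (q_E)_{\an} < 2^n$ for some extension $E/F$.

\begin{proposition}
\label{P:criterion}
The following are equivalent:
\begin{enumerate}[\upshape (i)]
\item \label{I:in ideal} $q \in I^nF$.
\item \label{I:multiquadratic} $q$ is hyperbolic over $M = F(T)(\sqrt{\gamma_1},\ldots,\sqrt{\gamma_m})$.
\item \label{I:killed} $q \otimes \theta$ is hyperbolic over $F(T,x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $q' = \qf{a_1,\ldots,a_m}$ and $q'' = \qf{a_{m+1},\ldots,a_d}$.

\eqref{I:in ideal}$\Rightarrow$\eqref{I:multiquadratic}:
The rows of $T$ span a subform of $q''_{F(T)}$ isometric to $\qf{\Delta_0\Delta_1,\ldots,\Delta_{m-1}\Delta_m}$.
Over $M$, this subform is $-q'$.
Thus $\dim (q_M)_{\an} \le d-2m < 2^n$.
Apply Theorem~\ref{T:known}\eqref{I:Hauptsatz}.

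\eqref{I:multiquadratic}$\Rightarrow$\eqref{I:in ideal}:
Suppose that $q \notin I^nF$, and choose $E$ with $0 < \dim (q_E)_{\an} < 2^n$.
Since $d$ is even, $q_E$ contains $m\HH \isom (q' \perp -q')_E$.
By Witt cancellation, $q''_E$ contains $-q'_E$.
That is, $G(T_0) = -\diag(a_1,\ldots,a_m)$ for some matrix $T_0$ over $E$.
Then $\gamma_i(T_0) = (a_i\Delta_{i-1}(T_0))^2 \ne 0$.
By Hensel's lemma, each $\gamma_i$ is a square in $E[[T-T_0]]$, so $M$ embeds over $F$ in an iterated Laurent series field over $E$.
Anisotropic forms over $E$ stay anisotropic over that field, so $q_M$ is not hyperbolic.

\eqref{I:multiquadratic}$\Leftrightarrow$\eqref{I:killed}:
We claim that for any form $\psi$ over a field $E$ and any $\gamma \in E^\times$, the form $\psi \otimes \pf{y^2-\gamma}$ is hyperbolic over $E(y)$ if and only if $\psi$ is hyperbolic over $E(\sqrt{\gamma})$.
For the forward implication, take the second residue at an irreducible factor of the separable polynomial $y^2-\gamma$.
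Conversely, if $\psi$ is hyperbolic over $E(\sqrt{\gamma})$, then $\psi_{\an}$ is zero or a multiple of $\pf{\gamma}$, and $\pf{\gamma,y^2-\gamma}$ is hyperbolic.
Now apply the claim $m$ times, with $y=x_m,\ldots,x_1$ in turn.
\end{proof}

For $q \in I^nF$, let $e(q)$ be the least $e$ such that $q \otimes \theta$ has a totally isotropic subspace of half the dimension spanned by vectors whose entries are polynomials in $F[T,x]$ of total degree at most $e$.
(This may depend on the diagonalization.)
The compactness argument below is standard; Dickmann and Miraglia \cite{Dickmann-Miraglia2003} use model theory in a similar way to bound representations of forms.

\begin{corollary}
\label{C:degree}
In any family of diagonal $d$-dimensional forms in $I^n$, over varying fields, $\Pf_n(q)$ is bounded if and only if $e(q)$ is bounded.
\end{corollary}

\begin{proof}
For each $N$, the conditions ``$q \in I^nF$ and $\Pf_n(q) \le N$'' and ``$q \in I^nF$ and $e(q) \le N$'' are given by first-order formulas $P_N(a)$ and $D_N(a)$ that do not depend on $F$.
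The first asserts the existence of an isometry between forms of bounded dimension.
By Proposition~\ref{P:criterion}, the second asserts the existence of polynomial vectors of degree at most $N$ with zero Gram matrix and a nonzero maximal minor.
Over any field, some $P_N(a)$ holds if and only if some $D_N(a)$ holds.

Suppose that $(F_j,q_j)_{j \ge 1}$ is a sequence along which one of the two quantities is bounded and the other tends to infinity.
Let $(F,q)$ be a nonprincipal ultraproduct.
By {\L}o\'s's theorem, $q$ satisfies a formula from one of the two lists and none from the other, a contradiction.
\end{proof}

\begin{remark}
No general theorem on small zeros can supply the bound on $e(q)$.
Prestel \cite{Prestel1987} showed that the least degree of a zero of an isotropic form is bounded in terms of its dimension and the degrees of its coefficients over $F(y)$, but not over $\mathbb{R}(y_1,y_2)$.
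\end{remark}

\begin{question}
Is $\Pf_4(28)$ finite?
By \cite{Karpenko2004}, $28$ is the next dimension after $24$ in which $I^4$ can contain an anisotropic form.
\end{question}

\end{document}
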